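# The Dual Witt and Milnor–Witt Steenrod Algebras over an Arbitrary Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebra $H_W\mathbb Z_{**}H_W\mathbb Z$ over every field. This includes characteristic $2$, where the answer has a different shape. We then pass to Milnor–Witt motivic cohomology and compute, over every field, the graded algebra of a three-step filtration of $H\tilde{\mathbb Z}_{**}H\tilde{\mathbb Z}$. The computation has one higher differential, which outside characteristic $2$ is governed by the symbol $\{2\}$. In characteristic $2$ we also solve all additive extension problems.

## 1. Introduction

Milnor's description of the dual Steenrod algebra underlies most computations with the classical Adams spectral sequence. Its motivic counterpart is due to Voevodsky [Voe03, Voe10] in characteristic $0$, to Hoyois–Kelly–Østvær [HKØ17] away from the characteristic, and to Bachmann–Hopkins [BH26] at the characteristic. Put $H=H\mathbb Z/2$, and let $\theta_i,\zeta_i$ be the conjugates of Voevodsky's generators $\tau_i,\xi_i$. Over any field $k$,
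$$A:=H_{**}H\cong H_{**}[\theta_0,\theta_1,\dots,\zeta_1,\zeta_2,\dots]/(\theta_i^2-\rho\theta_{i+1}-\tau\zeta_{i+1}),\tag{1.1}$$
with $|\theta_i|=(2^{i+1}-1,2^i-1)$ and $|\zeta_i|=(2^{i+1}-2,2^i-1)$. Write $k_*=K^M_*(k)/2$. Then $H_{**}=k_*[\tau]$ if $\operatorname{char}k\ne2$. In characteristic $2$ we have $H_{**}=k_*$ and $\tau=\rho=0$.

Motivic cohomology has two quadratic refinements. Milnor–Witt motivic cohomology $\tilde H=H\tilde{\mathbb Z}$ is the effective cover of the homotopy module $\underline K^{MW}$. Witt motivic cohomology $H_W=H_W\mathbb Z$ is the effective cover of $\underline K:=\underline K^W$. With $\underline k:=\underline k^M$, there are pullbacks of commutative ring spectra
$$\tilde H\simeq H\mathbb Z\times_HH_W,\qquad H_W\simeq H\times_{\underline k}\underline K.\tag{1.2}$$

Burghardt [Bur21] proposed to compute the dual Steenrod algebras of both spectra. He presented ${H_W}_{**}H_W$ when $\operatorname{char}k\neq2$ and $k$ contains a field $F$ with $K_2^M(F)/2=0$. For $HW=H_W[\eta^{-1}]$, Bachmann and Hopkins [BH20] had split $HW\wedge HW_{(2)}$ in characteristic not $2$. The algebra $H\mathbb Z_{**}H\mathbb Z$ was described by Dundas and Østvær [DØ23]. We remove all hypotheses on the field from Burghardt's theorem, and then treat $\tilde H$.

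Let $a,b,a',b'$ be the endomorphisms of $A$ induced by $Sq^1\wedge H$, $Sq^2\wedge H$, $H\wedge Sq^1$ and $H\wedge Sq^2$. Let $\iota$ be the conjugation and $\epsilon\colon A\to H_{**}$ the augmentation. We have $\tau_0=\theta_0$ and $\tau_1=\theta_1+\theta_0\zeta_1$. Consider the following subalgebras of $A$:
$$B=H_{**}[\zeta_1^2,\zeta_2,\zeta_3,\dots,\theta_2,\theta_3,\dots],\qquad Z=B[\zeta_1,\theta_1],\qquad C=B[\tau_0,\tau_1].$$
The operator $b$ induces a differential $d$ on $\bar C=C/\tau C$. We write $\mathcal H$ for homology.

Put $\ell=2$ in characteristic $2$ and $\ell=4$ otherwise. With $K_*=K^W_*(k)_{(2)}$, define a differential graded algebra
$$D=K_*[s,t_2,t_3,\dots]/(s^2,\ t_j^2-\rho t_{j+1}),\qquad dt_j=0,\quad ds=\rho^3t_2,$$
where $|t_j|=|\theta_j|$ and $|s|=(\ell+2,1)$. Reduce coefficients modulo $\eta$, and substitute $t_j\mapsto\theta_j$ and $s\mapsto\bar s:=\tau_0^{\ell-1}\tau_1$ in square-free monomials. This is a chain map $\phi\colon D\to\bar C$, and it is multiplicative on homology.

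**Theorem 1.3.** *Over any field $k$ there are isomorphisms of rings*
$$({H_W}_{**}H_W)_{(2)}\cong\mathcal H(D)\times_{\mathcal H(\bar C)}\{x\in C: bx\in\tau C\},$$
$$({H_W}_{**}H_W)[\tfrac12]\cong K^W_*(k)[\tfrac12]\otimes\pi_*(H\mathbb Z^{\rm top}\wedge H\mathbb Z^{\rm top}).$$
*The integral ring is the fiber product of these two over $K_*^W(k)\otimes\mathbb Q$.*

**Corollary 1.4.** *Let $\operatorname{char}k=2$. Let $d_0$ be the derivation of $\mathbb F_2[\zeta_1^2,\zeta_2,\dots]\otimes\Lambda(\tau_0,\tau_1,\theta_2,\theta_3,\dots)$ with $d_0\tau_1=\tau_0$ and $d_0\zeta_i=\zeta_{i-1}^2$ that kills the other generators. Then*
$${H_W}_{**}H_W\cong\frac{K^W_*(k)\otimes_{\mathbb F_2}\ker d_0}{(\eta\cdot\operatorname{im}d_0)},\qquad HW_{**}HW\cong W(k)[\eta^{\pm1}]\otimes\Lambda(s,t_2,t_3,\dots).$$

Thus the exterior generator of degree $(5,0)$ in Burghardt's $\eta$-inverted algebra moves to degree $(3,0)$.

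For $\tilde H$ we use the complex
$$H\mathbb Z_{**}H\mathbb Z\times(\iota Z\cap C)\times(Z\cap\iota C)\times{H_W}_{**}H_W\longrightarrow\iota Z\oplus Z\oplus C\oplus\iota C\longrightarrow A.\tag{1.5}$$
The first map sends $(x_1,x_2,x_3,x_4)$ to $(\bar x_1+x_2,\ \bar x_1+x_3,\ x_2+\bar x_4,\ x_3+\bar x_4)$, where a bar denotes the image in $A$. The second map is the sum. All terms are explicit, by Theorem 1.3 and Proposition 4.6.

The cohomology $\mathcal H^0\oplus\mathcal H^1\oplus\mathcal H^2$ of (1.5) is an algebra. The ring
$$\mathcal H^0=H\mathbb Z_{**}H\mathbb Z\times_A{H_W}_{**}H_W$$
acts through its map $x\mapsto\bar x$ to $A$, and the product of $1$-cocycles $u,v$ is $[u_1v_3+u_2v_4]$. Put $\omega=\theta_0\zeta_1\theta_1$ and $B_0=\mathbb F_2[\zeta_1^2,\zeta_2,\dots]\otimes\Lambda(\theta_2,\theta_3,\dots)$. We will see that
$$\mathcal H^2\cong(k_*/\rho)\otimes B_0/(aB_0+bB_0)\cdot\omega.$$

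**Theorem 1.6.** *Over any field $k$, the algebra $\tilde H_{**}\tilde H$ has a multiplicative filtration $\mathcal F^0\supset\mathcal F^1\supset\mathcal F^2\supset\mathcal F^3=0$ with associated graded algebra*
$$\ker\delta\ \oplus\ \Sigma^{-1,0}\mathcal H^1\ \oplus\ \Sigma^{-2,0}\operatorname{coker}\delta .$$
*The derivation $\delta\colon\mathcal H^0\to\mathcal H^2$ is given as follows.*

1. *Let $\operatorname{char}k\ne2$. Write $\bar x=\epsilon(\bar x)+aa'g$ with $g\in A$. Expand $g$ in the monomial basis of (1.1), and let $\dot g$ be obtained by differentiating the coefficients with respect to $\tau$. Then $\delta x=\{2\}\,[\dot g]$.*
2. *Let $\operatorname{char}k=2$. The image of $x$ in $\mathcal H(D)=D$ has the form $f+\eta f's$, where $f,f'$ are polynomials in the $t_j$. Then $\delta x=[\phi(f')\,\omega]$.*

For example, over $\mathbb F_5$ or $\mathbb Q(\sqrt{-1})$ the class $\tau\zeta_1^2$ lifts to both $H\mathbb Z_{**}H\mathbb Z$ and ${H_W}_{**}H_W$, but not to $\tilde H_{**}\tilde H$.

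The ideal $\mathcal F^1$ is killed by $4$, so extension problems occur only at the prime $2$. In characteristic $2$ we solve the additive ones. Let $\mathcal B$ be the complex
$$\mathbb Z_{(2)}[\eta]/(2\eta)\otimes\mathbb Z[\zeta_1^2,\zeta_2,\dots]\otimes\Lambda(y,\theta_2,\theta_3,\dots),\qquad|y|=(5,2),$$
whose differential is the derivation with
$$\partial(\zeta_1^2)=0,\qquad\partial\zeta_i=\eta\zeta_{i-1}^2,\qquad\partial\theta_i=2\zeta_i,\qquad\partial y=4\zeta_1^2.$$
Let $\mathcal B^+$ be the span of the nonconstant monomials.

**Theorem 1.7.** *Let $\operatorname{char}k=2$. As a $K_*^{MW}(k)$-module, the augmentation ideal of $(\tilde H_{**}\tilde H)_{(2)}$ is isomorphic to the homology of $K^{MW}_*(k)\otimes_{\mathbb Z[\eta]/(2\eta)}\mathcal B^+$.*

We do not determine the multiplicative extensions in Theorem 1.6, nor the additive ones outside characteristic $2$. They are not all trivial: the proof of Lemma 6.3 exhibits an element of order $8$.

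### 1.1. Outline

For $H_W$ we follow the plan of [Bur21]. We use the second pullback in (1.2) and the differential $d$, and we show that there is no higher $\eta$-torsion. The comparison with hermitian K-theory comes from [BH20]. Both papers use a completeness theorem proved in characteristic not $2$, and Section 2 replaces it by a Nakayama lemma valid in all characteristics. Sections 3 and 4 compute the smash products that we need, and Section 5 assembles them for $H_W$. Section 6 treats $\tilde H$. There (1.5) is the first page of a spectral sequence, and $\delta$ is its differential $d_2$.

### 1.2. Conventions

The *$i$-line* consists of the bidegrees $(p,q)$ with $p-q=i$, and $q$ is the *weight*. Connectivity refers to the homotopy $t$-structure. A module spectrum is *free* if it is a sum of bigraded suspensions of the ring. For a module $N$ we write $N[\eta]$ for the kernel of $\eta$. All our spectra are obtained by base change from the prime field.

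## 2. Preliminaries

### 2.1. The Spectra

For every field $F$ we have $K^W_n(F)=I^n(F)$, and $\eta\rho=-2$ in $K^W_*(F)$. There is a cofiber sequence
$$\Sigma^{1,1}\underline K\xrightarrow{\eta}\underline K\to\underline k;\tag{2.1}$$
see [Mor12, Ch. 3] and [Dég23]. The pullbacks (1.2) follow from these references together with [Bac17, Thm. 17] and, in characteristic $2$, [Ber26]. The same theorems show that $\tilde H\to\underline K^{MW}$ and $H\mathbb Z\to\underline K^M$ have the same fiber.

The spectrum $\Sigma^{1,1}\underline K$ is the fiber of $H_W\to H$, so it is effective. In characteristic not $2$ we have $\underline k=H/\tau$. In characteristic $2$ we have $H=\underline k$ by [GL00], and so $H_W=\underline K$.

Let $kq$ and $kgl$ be the very effective covers of hermitian and algebraic K-theory. Over any field, $kq/\eta\simeq kgl$ [ARØ20, KRØ25] and $kgl/v_1\simeq H\mathbb Z$ [Lev08], where $|v_1|=(2,1)$. The unit of $kq$ is an isomorphism on $\underline\pi_{0,0}$ [KRØ25], hence on the zeroth homotopy module [Bac17, Prop. 5]. Truncation therefore gives a ring map $kq\to\tilde H$. Its composite to $H\mathbb Z=f_0\underline K^M$ agrees with the map through $kgl$, since such a map is determined by its effect on $\underline\pi_0$.

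We need the following result only over $\mathbb Q$. Put $kw=kq[\eta^{-1}]$, so that $HW=kw/\alpha$ for the Bott class $\alpha\in\pi_4kw$.

**Theorem 2.2** ([BH20, Prop. 7.7, Lemma 8.19 and §8]; see also [Bac22, Prop. 5.10]). *The $HW_{(2)}$-module $HW\wedge kw_{(2)}$ is free on classes $\gamma_n$ of degree $(4n,0)$, $n\ge0$, with $\gamma_m\gamma_n=\binom{m+n}n\gamma_{m+n}$. The image of $\alpha$ is a unit multiple of $8\gamma_1$.*

### 2.2. A Nakayama Lemma

The idea of playing effectivity against the vanishing of $I^n$ is taken from Levine's work on slice convergence [Lev13].

**Lemma 2.3.** *Let $k$ be finite or algebraically closed. Let $X$ be a bounded below $\underline K$-module such that $\Sigma^{1,1}X$ is effective. If $X/\eta$ is $r$-connective, then so is $X$.*

*Proof.* After shifting, it suffices to treat a connective and effective $X$ such that $\eta$ is surjective on $N=\underline\pi_0(X)_*$, and to prove $N=0$. By surjectivity, it is enough to show that $N_n(F)=0$ for each finitely generated field $F/k$ and all large $n$. Take $n>\operatorname{trdeg}(F/k)+1$. Then all $n$-fold Pfister forms over finite extensions $F'/F$ are isotropic, so $I^n(F')=0$.

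Choose a map $\bigvee\Sigma^\infty U_+\to X$, with each $U$ smooth, that is surjective on $\underline\pi_{0,0}$. Its cofiber is $1$-connective by [Bac17, Prop. 4], so the map is surjective on $\underline\pi_0(-)_n$. It factors through $\bigvee\underline K\wedge U_+$. Hence it suffices to show that every stable map $\operatorname{Spec}F_+\to\mathbb G_m^{\wedge n}\wedge U_+$ becomes null in $\underline K\wedge\mathbb G_m^{\wedge n}\wedge U_+$.

Over a perfect field, the group of such maps is generated by framed correspondences from $\operatorname{Spec}F$ to $\mathbb G_m^n\times U$ ([GP21], [EHKSY21, §3.5]). A framed correspondence has a finite support $S\subset\mathbb A^m_F$ with an étale neighborhood $V$. The $T^m$-suspension of the associated map factors through
$$V/(V-S)\wedge V_+\xrightarrow{\varphi\wedge\psi}(T^m\wedge\mathbb G_m^{\wedge n})\wedge U_+ .$$
The $\underline K$-cohomology class of $\varphi$ lies in
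$$H^m_S(V,\underline K^W_{m+n})\cong\bigoplus_{x\in S}I^n(F(x))=0.$$
This proves the lemma. ∎

### 2.3. Splitting $\underline K$-Modules

For a $\underline K$-module $X$, let $d$ be the $\eta$-Bockstein on $\pi_{**}(X/\eta)$. Reduction modulo $\eta$ maps $(\pi_{**}X)[\eta]$ onto $\operatorname{im}d$. Call a complex of $k_*$-modules *trivial* if it has the form $U\oplus dU$, with $U$ free and $d|_U$ injective.

**Lemma 2.4.** *Let $k$ be a prime field, and let $X$ be a bounded below $\underline K_{(2)}$-module with $\Sigma^{1,1}X$ effective. Suppose that $X/\eta$ is free over $\underline k$ on classes of nonnegative weight, and that*
$$\pi_{**}(X/\eta)=\bigoplus_{n\ge0}k_*e_n\oplus(U\oplus dU),$$
*where the last summand is trivial and $e_n$ is a cycle on the $(4n+c)$-line. If $k=\mathbb Q$, suppose also that $X[\eta^{-1}]\simeq\bigvee_n\Sigma^{4n+c}HW_{(2)}$. Then the $e_n$ lift to $\pi_{**}X$, and any lifts give an equivalence*
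$$X\simeq\bigvee_n\Sigma^{|e_n|}\underline K_{(2)}\ \vee\bigvee_{u}\Sigma^{|du|}\underline k,$$
*where $u$ runs through a basis of $U$.*

*Proof.* The cone of $\eta$ is self-dual up to a shift. So each $u$ defines a $\underline K$-linear map $\Sigma^{|du|}\underline k\to X$ whose reduction sends the two generators of $\pi_{**}(\underline k/\eta)$ to $u$ and $du$. Let $X'$ be the cofiber of the sum of these maps. Then $X'/\eta$ is free on the $e_n$. We first show that $X'$ is free on lifts of the $e_n$.

Work over $\mathbb F_p$ or, after base change, over $\bar{\mathbb Q}$. Suppose that $e_0,\dots,e_{n-1}$ have been lifted, and let $F_n\to X'$ be the resulting map from a free module. Its cofiber is $(4n+c)$-connective by Lemma 2.3, so $e_n$ lifts to the cofiber. It lifts further to $X'$, because $\pi_{**}F_n$ vanishes on the $(4n+c-1)$-line. In the colimit we get an equivalence, again by Lemma 2.3.

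Now work over $\mathbb Q$. On the $(4n+c)$-line, the long exact sequence of $X'/\eta$ shows that $\eta$ is bijective from the weight of $e_n$ upward. Thus
$$\pi_{|e_n|}X'\cong\pi_{|e_n|}X[\eta^{-1}]\cong W(\mathbb Q)_{(2)}.$$
A generator remains a generator over $\bar{\mathbb Q}$, where it has nonzero reduction by the previous paragraph. Its reduction over $\mathbb Q$ is therefore $e_n$. These generators define a map from a free module to $X'$. It is an equivalence modulo $\eta$ and after inverting $\eta$, so it is an equivalence.

The sum of the maps $\Sigma^{|du|}\underline k\to X$ is injective on homotopy groups, as one sees modulo $\eta$. Hence the generators of $X'$ lift to $X$, and $X$ splits. Their reductions are cycles, so they lie in $e_n+dU$ and can be corrected to $e_n$. Any two lifts of $e_n$ agree up to $\eta$-torsion and a unit, since elements of odd rank in $W(k)_{(2)}$ are units. ∎

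## 3. The Dual Motivic Steenrod Algebra

The relations (1.1) and the coproduct are derived from the coaction on $H^{**}(B\mu_2)$ in [Voe03, §12]. Given the basis theorem of [BH26], that derivation also applies in characteristic $2$, with $\tau=\rho=0$. Put $\zeta_0=1$ and $\bar\tau=\iota(\tau)=\tau+\rho\tau_0$. The coproduct gives
$$\begin{gathered}a\theta_i=\zeta_i,\quad a\zeta_i=0,\quad a\tau=\rho,\qquad b\theta_i=0,\quad b\zeta_i=\zeta_{i-1}^2,\quad b\tau=0,\\ a'\theta_0=1,\qquad b'\theta_1=\theta_0,\quad b'\zeta_1=1.\end{gathered}\tag{3.1}$$
The operators $a',b'$ are $H_{**}$-linear and kill the remaining generators. The operators $a,b$ are $k_*$-linear and commute with $a',b'$. Both $a$ and $a'$ are derivations, while
$$b(xx')=bx\cdot x'+x\cdot bx'+\tau\,ax\cdot ax'.$$
This Cartan formula holds in the $H$-homology of any ring spectrum. On $A$ it also holds with $b',a',\bar\tau$ in place of $b,a,\tau$. In particular $a'$ and $b'$ are $B$-linear.

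The algebra $A$ is free over $B$ on the elements $\theta_0^i\zeta_1^j\theta_1^l$ with $i,j,l\in\{0,1\}$. Replacing $\theta_1$ by $\tau_1$ gives another basis. So $A=L\oplus\zeta_1L$, where $L=B\{1,\tau_0,\tau_1,\tau_0\tau_1\}$.

**Lemma 3.2.** *We have $\ker a'=a'A=Z$ and $\ker a'\cap\ker b'=B$. Moreover,*
$$\{x\in A:b'x\in\bar\tau A\}=b'A+\bar\tau A=L+\bar\tau A=C,$$
*and $C$ is free over $B$ on the $\tau_0^i\tau_1^j$ with $i<\ell$ and $j<2$.*

*Proof.* The first claim follows from $A=Z\oplus\theta_0Z$. On the basis $1,\zeta_1,\theta_1,\zeta_1\theta_1$ of $Z$, the operator $b'$ takes the values $0,1,\tau_0,\tau_1$. This gives the second claim.

The operator $b'$ preserves $\bar\tau A$. Modulo $\bar\tau$ it is a derivation, with $b'(l+\zeta_1l')\equiv l'$ for $l,l'\in L$. So the first three sets in the display agree and form a ring, which contains $C$. Conversely, $C$ contains $L$, $\bar\tau$ and $\bar\tau\zeta_1=\tau_0^2+\rho\tau_1$. Hence it contains $L+\bar\tau A$.

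The stated elements span $C$, because
$$\tau_1^2=\rho\theta_2+\tau\zeta_2+\zeta_1^2\tau_0^2,\qquad\tau_0^4=\rho^3\theta_2+\rho^2\tau\zeta_2+\tau^2\zeta_1^2,\tag{3.3}$$
and $\tau_0^2=0$ in characteristic $2$. In that characteristic they are the basis of $L$. Otherwise, filter by the powers of the ideal $k_{>0}$. In the associated graded ring $\tau_0^2=\tau\zeta_1$, so the elements become a basis of $L\oplus\tau\zeta_1L$. They are therefore independent. ∎

## 4. Building Blocks

### 4.1. Computation of $H\wedge kq$ and $H\wedge H_W$

In characteristic not $2$, the next result is in [ARØ20] for $kq$ and in [Bur21, §4.1] for $H_W$. Burghardt credits the latter computation also to Kylling.

**Proposition 4.1.** *The $H$-modules $H\wedge kq$, $H\wedge H\mathbb Z$ and $H\wedge H_W$ are free. Their homotopy rings map isomorphically onto $B$, $Z$ and $C$.*

*Proof.* The classes $\eta$, $v_1$ and $2$ have zero Hurewicz image in $H$-homology. For $v_1$ this holds because the multiplicative formal group law, with $2$-series $v_1x^2$ modulo $2$, becomes additive over $H\wedge kgl$. So the maps
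$$H\wedge kq\to H\wedge kgl\to H\wedge H\mathbb Z\to H\wedge H$$
are split injections. Their cofibers are the suspensions of their sources by $(2,1)$, $(3,1)$ and $(1,0)$. In particular $H_{**}H\mathbb Z=\ker a'=Z$.

The ring $H_{**}$ is connected for the grading $p-2q$, so these summands of $H\wedge H$ are free. Counting generators shows that $H_{**}kq$ and $B$ have the same finite number of them in each bidegree. All generators except $1$ have weight at least $2$. Hence $H^{1,0}kq=H^{2,1}kq=0$, and $H_{**}kq\subset\ker a'\cap\ker b'=B$. Both modules are summands of $A$, so they are equal.

Let $\pi\colon H\to\underline k$ be the truncation, and let $d\colon\underline k\to\Sigma^{2,1}\underline k$ be the Bockstein of (2.1). After smashing with $H$, the sequence (2.1) splits, so $d\ne0$. We have $d\pi=\pi Sq^2$. In characteristic not $2$ this is proved in [BH20, §6]; see also [Bur21, §4.1]. Over $\mathbb F_2$ it holds because $H^{2,1}H=\{0,Sq^2\}$.

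Now $H_W$ is the fiber of $H\to\underline k\to\Sigma^{2,1}\underline K$. Both maps are surjective on $H$-homology, and $H_{**}\underline K$ embeds in $H_{**}\underline k=A/\bar\tau A$. Thus $H_{**}H_W=\{x:b'x\in\bar\tau A\}=C$. The basis from Lemma 3.2 is a basis over every extension of the prime field, so $H\wedge H_W$ is free. ∎

### 4.2. Computation of $\underline k\wedge H_W$

It follows that $\underline k_{**}H_W=\bar C$ and $\underline k_{**}kq=\bar B:=B/\tau B$, with $\eta$-Bockstein induced by $b$. Put
$$\Gamma=k_*[\theta_2,\theta_3,\dots]/(\theta_j^2-\rho\theta_{j+1})\subset\bar B.$$
Its square-free monomials form a basis, with one element on the $4n$-line for each $n\ge0$.

**Lemma 4.2.** *Up to trivial direct summands, the complexes $\bar B$, $\bar C$ and $\bar C/\bar B$ are $\Gamma$, $\Gamma\{1,\bar s\}$ and $\Gamma\bar s$. In $\bar C$ we have $d\bar s=\rho^3\theta_2$.*

*Proof.* We have $\bar B=P\otimes\Gamma$, where $d\Gamma=0$ and, as a complex,
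$$P=\mathbb F_2[\zeta_1^2,\zeta_2,\dots]=\bigotimes_{i\ge2}\mathbb F_2[\zeta_{i-1}^2]\{1,\zeta_i\}.$$
So $P$ is the sum of $\mathbb F_2$ and an acyclic complex. By (3.1), $d(\tau_0^i\tau_1)=\tau_0^{i+1}$. Therefore $\bar C$ is the sum of $P\otimes\Gamma\{1,\bar s\}$ and the trivial complexes $\bar B\{\tau_0^i\tau_1,\tau_0^{i+1}\}$ with $i\le\ell-2$. Finally, $d\bar s=\tau_0^\ell=\rho^3\theta_2$. This follows from (3.3) if $\ell=4$, and both sides vanish if $\ell=2$. ∎

Thus $\phi$ induces a $\Gamma$-linear isomorphism $\mathcal H(D/\eta)\cong\mathcal H(\bar C)$. It is multiplicative, because a product of two classes on odd lines lies on a line $\equiv2\pmod4$, where both sides vanish.

### 4.3. Computation of $\underline K\wedge H_W$

**Lemma 4.3.** *The module $\mathcal H(D)$ has no $\eta$-torsion.*

*Proof.* The complex $D$ is a sum of $K_*$ and complexes $\rho^m\colon K_*\to K_*$ with $m\ge3$. By the snake lemma, we must show that every element of $k_*$ killed by $\rho^m$ lifts to an element of $K_*$ killed by $\rho^m$. In positive characteristic this is clear, as $\rho^2=0$ in $K_*$.

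In characteristic $0$, the annihilator of a nonzero symbol in $k_*$ is generated in degree one [OVV07, Thm. 3.3]. So the annihilator of $\rho^m$ is generated by $1$ or by symbols $\{u\}$. By the Arason–Pfister Hauptsatz, a Pfister form whose symbol vanishes is hyperbolic. Hence the corresponding lifts $1$ or $[u]$ are killed by $\rho^m$. ∎

**Proposition 4.4.** *Let $N=(\underline K_{**}H_W)_{(2)}$. Then $N\cong\mathcal H(D)\times_{\mathcal H(\bar C)}\ker d$ as rings. The classes $t_j$ come from $(\underline K_{**}kq)_{(2)}$.*

*Proof.* Put $Y=\underline K\wedge kq_{(2)}$, and form the cofiber sequence of $Y$-modules
$$Y\to\underline K\wedge(H_W)_{(2)}\to X\xrightarrow{\partial}\Sigma Y.$$
Work first over the prime field. Lemma 2.4 applies to $Y$ and $X$, by Lemma 4.2. Over $\mathbb Q$ we also use Theorem 2.2 and the equivalence $X[\eta^{-1}]\simeq\Sigma^5Y[\eta^{-1}]$, under which $\partial$ is multiplication by $\pm\alpha$. Choose lifts $t_j\in\pi_{**}Y$ of $\theta_j$ and $\tilde s\in\pi_{**}X$ of $\bar s$. We claim that, after rescaling by units,
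$$t_j^2\equiv\rho t_{j+1}\ \text{ modulo $\eta$-torsion},\qquad\partial\tilde s=\eta\rho^3t_2.\tag{4.5}$$

The $\eta$-torsion of $\pi_{**}Y$ injects into $\bar B$. The image of $\partial$ maps to zero in $\bar B$, since $\bar B\to\bar C$ is injective. So the second relation, too, need only be checked modulo $\eta$-torsion.

Over $\mathbb F_p$ we have $K_1=k_1$ and $K_2=0$. The first relation then follows from the one in $\Gamma$, and both sides of the second are torsion for degree reasons.

Over $\mathbb Q$, the class $t_j$ is a unit multiple of $\eta^{2^j-1}\gamma_{2^{j-2}}$ modulo torsion. If $n$ is a power of $2$, then $\binom{2n}n$ is an odd multiple of $2=-\eta\rho$. We can therefore rescale $t_3,t_4,\dots$ in turn to get the first relation. The class $\partial\tilde s$ is a unit multiple of $8\eta\gamma_1$, hence of $\eta\rho^3t_2$. Rescaling $\tilde s$ proves (4.5).

Now change base to $k$. Let $\Gamma_K\subset D$ be the subalgebra generated by the $t_j$. The splittings of Lemma 2.4 give
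$$\pi_{**}Y=\Gamma_K\oplus T,\qquad\pi_{**}X=\Gamma_K\tilde s\oplus T',$$
where $T$ and $T'$ are killed by $\eta$. Every element of $T'$ is the boundary of an element of $\bar C/\bar B$, so it lifts to $N[\eta]$. We obtain an exact sequence
$$0\to\Gamma_K/(\eta\rho^3t_2)\oplus T\to N\to\operatorname{Ann}_{\Gamma_K}(\rho^3t_2)\,\tilde s\oplus T'\to0.$$

The module $\Gamma_K$ lies on even lines and $\Gamma_K\tilde s$ on odd lines. So the sequence defines a $\Gamma_K$-linear surjection $\mathcal H(D)\to N/N[\eta]$ that becomes bijective after inverting $\eta$. By Lemma 4.3 it is bijective, and hence $N[\eta]\cap\eta N=0$. It is multiplicative, since both sides vanish on the lines $\equiv2\pmod4$.

The composite $\mathcal H(D)\to N/N[\eta]\to\mathcal H(\bar C)$ is induced by $\phi$. This is clear on even lines. A lift of $f\tilde s$ reduces to $\phi(fs)$ plus a cycle of $\bar B$ on an odd line, and such a cycle is a boundary.

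Finally, reduction maps $N[\eta]$ onto $\operatorname{im}d$, with kernel $N[\eta]\cap\eta N=0$. Thus $N\to N/N[\eta]\times_{\mathcal H(\bar C)}\ker d$ is bijective. ∎

### 4.4. Computation of $H\mathbb Z\wedge H\mathbb Z$ and $H\mathbb Z\wedge H_W$

The first part of the next proposition is the description of [DØ23]. By [BH26], it also holds at the characteristic.

**Proposition 4.6.** *We have $H\mathbb Z_{**}H\mathbb Z=H\mathbb Z_{**}\oplus\bigoplus_pT_p$. The ideal $T_p$ maps isomorphically onto the image of the Bockstein on the augmentation ideal of $H\mathbb Z/p_{**}H\mathbb Z$. In particular, $T_2$ embeds in $aZ=aa'A$. Furthermore, $H\mathbb Z_{**}H_W=\iota Z\cap C$.*

*Proof.* Let $J$ be the fiber of the multiplication $H\mathbb Z\wedge H\mathbb Z\to H\mathbb Z$. Its homotopy groups are torsion, since $H\mathbb Q\wedge H\mathbb Q\simeq H\mathbb Q$. The module $\pi_{**}(J/p)$ is free on the nonconstant monomials in the mod $p$ generators $\theta_i,\zeta_i$ with $i\ge1$. The Bockstein sends $\theta_i$ to $\pm\zeta_i$, so it is acyclic. By the derived exact couple, $p$ acts bijectively on $p\,\pi_{**}J$. The $p$-primary part $T_p$ is thus killed by $p$, and the first claim follows.

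In $H\mathbb Z_{**}H_W$ we have $2=-\eta\rho=0$. So this ring embeds in $C$, with image $\ker(a|_C)=\iota Z\cap C$. ∎

### 4.5. Computation of $H\wedge\tilde H$

Put $E=Z\cap C$ and $Q=A/(Z+C)$. The first pullback in (1.2) gives an exact sequence
$$0\to\Sigma^{-1,0}Q\xrightarrow{\Delta}H_{**}\tilde H\to E\to0.\tag{4.7}$$
It is compatible with $a$ and $b$, and it is linear over $B=H_{**}kq$. Let $y=\Delta\omega\in H_{5,2}\tilde H$.

**Proposition 4.8.** *We have $Q=B/(\rho,\tau)\cdot\omega$ and $ay=by=0$. If $-1$ is a square in $k$, then $E=B+\tau Z$, and (4.7) has a $B$-linear section $\sigma$ with $\sigma(1)=1$ and*
$$b\sigma=\sigma b,\qquad a\sigma(v+\tau m)=\sigma a(v+\tau m)+\lambda\,m_*\,y\qquad(v\in B,\ m\in Z).$$
*Here $m_*\in B$ is the coefficient of $\zeta_1\theta_1$ in $m$, and $\lambda\in k_1$ is a constant. In characteristic $2$ we have $\lambda=0$.*

*Proof.* Modulo $Z$, the module $L$ is spanned by $\theta_0$, $\theta_0\zeta_1$ and $\theta_0\theta_1$. So $A/(Z+L)=B\omega$. The coefficient of $\omega$ in an element of $\bar\tau A$ lies in $(\rho,\tau)$. It equals $\rho$ for $\bar\tau\zeta_1\theta_1$ and $\tau$ for $\bar\tau\omega$. This determines $Q$. In particular $\Delta Q$ vanishes below the $3$-line and equals $(k_*/\rho)y$ on it. Hence $ay=by=0$.

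In characteristic $2$ we have $E=B$ by Lemma 3.2, and there is nothing more to prove. Otherwise, assume $\rho=0$. The values of $b'$ on the basis of $Z$ show that $E$ is free over $B$ on $1,\tau\zeta_1,\tau\theta_1,\tau\zeta_1\theta_1$. We have
$$b(\tau\zeta_1\theta_1)=\tau\theta_1,\qquad a(\tau\zeta_1\theta_1)=\tau\zeta_1^2.$$
Choose lifts $\sigma(\tau\zeta_1)$ and $\sigma(\tau\zeta_1\theta_1)$, and set $\sigma(\tau\theta_1)=b\sigma(\tau\zeta_1\theta_1)$. Define $\lambda$ by
$$a\sigma(\tau\zeta_1\theta_1)=\sigma(\tau\zeta_1^2)+\lambda y.$$
On the other three basis elements $\sigma$ commutes with $a$ and $b$, because the values lie below the $3$-line. The formulas now follow from the Cartan formula and $\tau y=0$. ∎

## 5. $H_W\mathbb Z\wedge H_W\mathbb Z$

*Proof of Theorem 1.3.* Smash the second pullback in (1.2) with $H_W$. Since $C\to\bar C$ is surjective, the Mayer–Vietoris sequence gives
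$${H_W}_{**}H_W=\underline K_{**}H_W\times_{\bar C}C.$$
Proposition 4.4 now yields the first isomorphism.

On $H_W[\frac12]=\underline K[\frac12]$, both $\eta$ and $\rho$ are invertible. This spectrum vanishes in positive characteristic. By [Bac18], $\mathcal{SH}(k)[\rho^{-1}]$ is the category of sheaves of spectra on the profinite space of orderings of $k$, compatibly with smash products and base change. Over $\mathbb Q$ this space is a point, and $\underline K[\frac12]$ corresponds to $H\mathbb Z^{\rm top}[\frac12]$ because $W(\mathbb Q)[\frac12]=\mathbb Z[\frac12]$. In characteristic $0$, the smash square is therefore the constant sheaf with value $(H\mathbb Z^{\rm top}\wedge H\mathbb Z^{\rm top})[\frac12]$. The second isomorphism follows, as $W(k)[\frac12]$ is the ring of locally constant $\mathbb Z[\frac12]$-valued functions on the orderings.

The last claim is the arithmetic pullback square for the localizations at $2$ and away from $2$. ∎

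*Proof of Corollary 1.4.* Here $2=\rho=\tau=0$ in ${H_W}_{**}$. So $\mathcal H(D)=K_*\otimes\Lambda(s,t_2,\dots)$ and $(\bar C,d)$ is obtained from $d_0$ by tensoring with $k_*$. By Lemma 4.2, $\ker d_0$ is the direct sum of the subring $\Lambda(\bar s,\theta_2,\dots)$ and the ideal $\operatorname{im}d_0$. Substitute this in Theorem 1.3. ∎

## 6. $H\tilde{\mathbb Z}\wedge H\tilde{\mathbb Z}$

### 6.1. The Spectral Sequence

Use the first pullback in (1.2) in both factors. This writes $\tilde H\wedge\tilde H$ as the limit of a diagram of ring spectra indexed by the faces of a square. The vertices carry the smash products of $H\mathbb Z$ and $H_W$, the edges have one factor $H$, and the $2$-cell carries $H\wedge H$.

The Bousfield–Kan spectral sequence of this limit is multiplicative and has three columns. Its second page is the cellular cohomology of the square with coefficients in these homotopy rings, with the cup product. By Propositions 4.1 and 4.6 and their conjugates, the cellular cochain complex is (1.5). The product described in the introduction is the cubical cup product. To prove Theorem 1.6, it remains to show $d_2=\delta$. We may localize at $2$ for this.

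Taking the limit in the right factor first gives the following description of $d_2$. For $x=(x_1,x_4)\in\mathcal H^0$, choose lifts $\tilde x_1\in H\mathbb Z_{**}\tilde H$ of $x_1$ and $\tilde x_4\in{H_W}_{**}\tilde H$ of $x_4$. Their images in $H_{**}\tilde H$ differ by some $\Delta q$, and $d_2x=[q]$.

**Lemma 6.1.** *We have $\mathcal H^2=Q/(aQ+bQ)\cong(k_*/\rho)\otimes B_0/(aB_0+bB_0)\cdot\omega$. This group injects under base change to $k(\sqrt{-1})$.*

*Proof.* Conjugating Lemma 3.2 gives $\iota Z=aA$ and $\iota C=bA+\tau A$. The formula then follows from Proposition 4.8. The map $k_*/\rho\to k^M_*(k(\sqrt{-1}))$ is injective, by the Milnor conjecture and the exact sequence in Galois cohomology for a quadratic extension. ∎

### 6.2. The Differential

**Proposition 6.2.** *Suppose that $-1$ is a square in $k$. If $\operatorname{char}k\ne2$, then $d_2x=\lambda[\dot g]$, with $g$ as in Theorem 1.6(1). If $\operatorname{char}k=2$, then $d_2$ is given by Theorem 1.6(2).*

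*Proof.* By Proposition 4.6 we can write $\bar x=\epsilon(\bar x)+aa'g$.

*Step 1: there is a lift $\tilde x_1$ with image $\sigma\bar x+\lambda\Delta\dot g$.* In characteristic $2$ the last term is omitted.

Write $a'g=m_0+\tau m$, where $m\in Z$ and $m_0$ is a $k_*$-linear combination of basis monomials. Since $\rho=0$, the operator $a$ preserves the degree in $\tau$. The element $am_0$ lies in $E=B+\tau Z$ and does not involve $\tau$, so it lies in $B$. By (3.1), the $a$-homology of $B$ is $H_{**}[\zeta_1^2]$. Hence $am_0=av+p(\zeta_1^2)$ for some $v\in B$ and some polynomial $p$ over $k_*$. Thus
$$\bar x=\epsilon(\bar x)+p(\zeta_1^2)+a(v+\tau m).$$

The class $\zeta_1^2=aa'\omega$ comes from $T_2$ and lies in $\iota Z\cap C$. So it lifts to some $z\in H\mathbb Z_{4,2}\tilde H$. The reduction of $z$ is $\sigma\zeta_1^2$, as it lies on the $2$-line. Lift $p$ to a polynomial $\tilde p$ over $K^M_*(k)$. With $\beta$ the integral Bockstein, put
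$$\tilde x_1=\epsilon(x_1)+\tilde p(z)+\beta\sigma(v+\tau m).$$
By Proposition 4.8, its reduction is $\sigma\bar x+\lambda m_*y$. Modulo $\tau$, the element $m_*$ is the coefficient of $\omega$ in $\dot g$, so $m_*y=\Delta\dot g$.

The image of $\tilde x_1$ in $H\mathbb Z_{**}H\mathbb Z$ has the same reduction as $x_1$. By Proposition 4.6 they differ by an element of $2H\mathbb Z_{**}$, which we subtract from $\tilde x_1$.

*Step 2: $\sigma\bar x$ lies in the image $R$ of ${H_W}_{**}\tilde H\to H_{**}\tilde H$.*

The maps $\tau$ and $Sq^2$ into $H$ lift to $H_W$, since $\pi\tau=0$ and $\pi Sq^2=d\pi$. So the subring $R$ contains $\tau\sigma E$ and $b\sigma E=\sigma bE$. It contains $k_*$. It also contains the $\sigma\theta_j$ for $j\ge2$, because these lift to ${H_W}_{**}kq$ by Proposition 4.4 and (1.2). We denote such lifts, and their images, by $t_j$.

In characteristic $2$, the element $\bar x$ is a $b$-cycle in $E=B$. By Lemma 4.2, $\sigma\bar x$ then even comes from ${H_W}_{**}kq$.

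In characteristic not $2$, we have $b\bar x\in\tau C\cap Z=\tau E$. The complex $E/\tau E$ is the sum of $\bar B\{1,\tau\zeta_1\}$ and the trivial complex $\bar B\{\tau\zeta_1\theta_1,\tau\theta_1\}$. Its homology is $\Gamma\{1,\tau\zeta_1\}$. It thus remains to show $\sigma(\tau\zeta_1)\in R$. The class $\tau\zeta_1=b(\tau_0\tau_1)$ lifts to ${H_W}_{**}H_W$, and it lies in $Z\cap\iota C={H_W}_{**}H\mathbb Z$. So it lifts to ${H_W}_{**}\tilde H$. This lift lies on the $2$-line, and hence maps to $\sigma(\tau\zeta_1)$.

*Step 3: correcting the lift.*

Let $\tilde x_4'$ be the lift of $\sigma\bar x$ from Step 2, and let $x_4'$ be its image in ${H_W}_{**}H_W$. Then $x_4-x_4'$ maps to zero in $A$. As $\rho=0$, we have $\mathcal H(D)=D$, and Theorem 1.3 gives
$$x_4-x_4'=\eta f_0+f'\cdot\eta s\qquad\text{with }f_0,f'\in\Gamma_K.$$
The class $\eta s$ maps to zero in ${H_W}_{**}H$, so it lifts to some $w\in{H_W}_{**}\tilde H$. The image of $w$ in $H_{**}\tilde H$ has the form $\Delta q$. We take $\tilde x_4=\tilde x_4'+\eta f_0+f'w$ and obtain
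$$d_2x=\lambda[\dot g]+[\phi(f')q].$$

In characteristic not $2$, we have $q\in Q_{8,2}=k_2\cdot\zeta_1^2\omega$. Since $\phi(f')\zeta_1^2\omega=b(\phi(f')\zeta_2\omega)$ in $Q$, the second term vanishes.

In characteristic $2$, we have $q\in Q_{6,2}=\{0,\omega\}$. Suppose $q=0$. Since $H_W/\eta=H$, we can write $w=\eta w'$. The image of $w'$ in $D$ is $s$, while its image in $C$ is a cycle of $E=B$. Then $\bar s$ is homologous to a cycle of $B$, contrary to Lemma 4.2. Hence $q=\omega$. Finally, $x_4'$ comes from ${H_W}_{**}kq$, so its image in $D$ lies in $\Gamma_K$. The image of $x$ thus has the form $f+\eta f's$, and $d_2x=[\phi(f')\omega]$. ∎

**Lemma 6.3.** *If $\operatorname{char}k\ne2$ and $i=\sqrt{-1}\in k$, then $\lambda=\{2\}$.*

*Proof.* The cofiber $\tilde H/\mathbb S$ of the unit is effective, and its weight zero homotopy sheaves vanish in degrees at most $1$. So it is $2$-connective [Bac17, Prop. 4], and its smash square is $4$-connective. Also $\pi_{p,q}\tilde H=0$ for $p>q\ge0$. For $q\ge0$ we get isomorphisms
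$$\tilde H_{q+2,q}\tilde H\cong\pi_{q+2,q}(\tilde H/\mathbb S)\cong\pi_{q+1,q}\mathbb S,$$
compatible with multiplication by $K^{MW}_*(k)$. By [RSØ19], the group $\pi_{3,2}\mathbb S_{(2)}$ is cyclic of order $8$, generated by $\nu$, and $u\mapsto[u]\nu$ embeds $k^\times/k^{\times8}$ in $\pi_{2,1}\mathbb S_{(2)}$.

On the $4$-line we have $\mathcal H^2=k_*\omega$. By Proposition 6.2, the class $\omega$ is not hit by $d_2$. It therefore represents the element $4\nu$ of order $2$. The image of $d_2$ in $k_1\omega$ is exactly $\{0,\lambda\omega\}$, since $\tau\zeta_1^2=aa'(\tau\omega)$ lifts to $\mathcal H^0$. For $u\in k^\times$ we conclude that
$$\{u\}\in\{0,\lambda\}\iff4[u]\nu=0\iff u^4\in k^{\times8}\iff\{u\}\in\{0,\{i\}\}.$$
So $\lambda=\{i\}$. This equals $\{2\}$, because $2i=(1+i)^2$. ∎

*Proof of Theorem 1.6.* Both $d_2$ and the formula for $\delta$ commute with base change. By Lemma 6.1 we may assume that $-1$ is a square. Then $d_2=\delta$ by Proposition 6.2 and Lemma 6.3. There is no room for further differentials. ∎

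### 6.3. Additive Extensions in Characteristic 2

*Proof of Theorem 1.7.* Work $2$-locally, and first over $\mathbb F_2$. The coefficient rings of $\tilde H$, $H\mathbb Z$, $\underline K$ and $H$ are $\mathbb Z_{(2)}[\eta]/(2\eta)$, $\mathbb Z_{(2)}$, $\mathbb F_2[\eta]$ and $\mathbb F_2$. They lie on the $0$-line. So cellular modules over these spectra are described by complexes of graded modules over the coefficient rings, compatibly with extension of scalars. Let $X$ be the $\tilde H$-module given by $\mathcal B$.

The module $H\wedge_{\tilde H}X$ is free, with homotopy $B\{1,y\}$. The same holds for $H\wedge\tilde H$, by Proposition 4.8 applied over all fields of characteristic $2$. We construct equivalences
$$f_K\colon\underline K\wedge_{\tilde H}X\to\underline K\wedge\tilde H,\qquad f_{\mathbb Z}\colon H\mathbb Z\wedge_{\tilde H}X\to H\mathbb Z\wedge\tilde H$$
that both reduce to the identity of $B\{1,y\}$.

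The source of $f_K$ has differential $\eta b$. By Lemma 4.2, it is the sum of a free module on $\Gamma\{1,y\}$ and copies of $\underline k$. The classes $\theta_j$ and $y$ lift to $t_j$ and $w$, by the proof of Proposition 6.2. This defines $f_K$ on the free part. On the copies of $\underline k$ we define it as in the proof of Lemma 2.4. It is an equivalence modulo $\eta$, hence an equivalence by Lemma 2.3.

In the source of $f_{\mathbb Z}$, consider the monomials involving some $\zeta_i$ or $\theta_i$ with $i\ge2$. They span a summand with differential $2\partial'$, where $\partial'$ is contractible and reduces to $a$. This summand is a sum of two-term complexes $u\mapsto2\partial'u$. By self-duality of the Moore spectrum, the reduction of $u$ in $H_{**}\tilde H$ defines $f_{\mathbb Z}$ on each of them. The remaining summands are the unit and the complexes $\zeta_1^{2n}y\mapsto4\zeta_1^{2n+2}$.

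The group $H\mathbb Z_{4,2}\tilde H$ is killed by $4$, by Proposition 4.6 and the Mayer–Vietoris sequence. It contains the lift $z$ of $\zeta_1^2$. Since $H_{5,2}\tilde H=\mathbb F_2y$, its only element of order $2$ is $\beta y$. As $ay=0$, we have $\beta y\ne z$. So $z$ has order $4$ and $\beta y=2z$. Hence $z$ extends to a map $\Sigma^{4,2}H\mathbb Z/4\to H\mathbb Z\wedge\tilde H$ whose reduction hits $\zeta_1^2$ and $y$. Multiplying it by $z^n$ completes the definition of $f_{\mathbb Z}$. This map is an equivalence modulo $2$ and rationally, so it is an equivalence.

Since $H\wedge_{\tilde H}X$ is free, $f_K$ and $f_{\mathbb Z}$ induce homotopic maps to $H\wedge\tilde H$. By (1.2), they glue to a unital equivalence $X\simeq\tilde H\wedge\tilde H$.

Finally, change base to $k$. The fiber of $\tilde H\to\underline K^{MW}$ is that of $H\mathbb Z\to\underline K^M$, which is $2$-locally an $H\mathbb Q$-module by [GL00]. Its smash product with $\tilde H/\mathbb S$ therefore vanishes. So the augmentation ideal is
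$$\pi_{**}(\underline K^{MW}\wedge\tilde H/\mathbb S)\cong\pi_{**}\big(\underline K^{MW}\wedge_{\tilde H}(X/\tilde H)\big).$$
The homotopy of $\underline K^{MW}$ lies on the $0$-line, so this is the homology of the cellular complex $K_*^{MW}(k)\otimes\mathcal B^+$. ∎
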